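\documentclass[10pt]{amsart}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\heis}[1]{\mathbb H^{#1}}
\newcommand{\lipc}{\operatorname{Lip_c}}
\newcommand{\liploc}{\operatorname{Lip_{loc}}}
\newcommand{\supp}{\operatorname{Spt}}
\newcommand{\Mloc}[1]{\mathbf M_{#1}^{\operatorname{loc}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\title[Metric currents and vertical forms]{Metric currents, vertical forms, and dilations:\\ a short proof of a theorem of Williams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 49Q15; Secondary: 53C17, 30L99.}

\begin{document}

\begin{abstract}
Williams proved that metric currents of locally finite mass in a Carnot group annihilate the vertical $1$-forms and their differentials, and that this condition decides which horizontal $k$-vector fields define currents. We give a short, elementary proof. Every invariant $1$-form is a finite sum of terms $a\,db$ with $a$ and $b$ bounded and Lipschitz. After dilating this identity, the vanishing follows from the continuity axiom. No assumption on mass is needed, so the $n$th Heisenberg group has no nonzero currents in the sense of Lang in dimensions above $n$.
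\end{abstract}

\maketitle

\section{Introduction}

In \cite{Williams}, Williams determined how the horizontal bundle of a Carnot group constrains the metric currents on that group. His proof goes through a general theory of currents in spaces with a differentiable structure in the sense of Cheeger \cite{Cheeger}. The purpose of this paper is to derive his main theorem directly from the axioms for currents.

\subsection*{Metric currents.}
A metric $k$-current, as introduced by Ambrosio and Kirchheim \cite{AK}, is a multilinear, continuous and local functional on tuples $(f,g^1,\dotsc,g^k)$ of Lipschitz functions. Such a tuple stands in for the form $f\,dg^1\wedge\dotsb\wedge dg^k$. Like \cite{Williams}, we use Lang's version of the theory \cite{Lang}, in which finiteness of mass is not an axiom. We write $\mathcal D_k(X)$ for the space of all metric $k$-currents on $X$, and $\Mloc{k}(X)$ for those of locally finite mass.

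\subsection*{Currents in Carnot groups.}
Let $\G$ be a Carnot group with horizontal subspace $H$, Carnot-Carath\'eodory distance, and Haar measure $\mu$. A Lipschitz function $g$ on $\G$ has a horizontal differential $d_cg$ almost everywhere. Each locally integrable field $\lambda\colon\G\to\bigwedge^kH$ therefore gives a functional
\begin{equation}\label{precurrent}
T_\lambda(f,g^1,\dotsc,g^k)=\int_\G f\,\langle d_cg^1\wedge\dotsb\wedge d_cg^k,\lambda\rangle\,d\mu,
\end{equation}
called a \emph{$k$-precurrent}. Currents and precurrents both act on the space $\Omega^k_c(\G)$ of smooth $k$-forms with compact support (see Section \ref{carnot}). A smooth $1$-form is \emph{vertical} if it is zero on all horizontal vectors. The main result of \cite{Williams} reads as follows.

\begin{theorem}[{\cite[Theorem 1.4]{Williams}}]\label{main}
Let $\G$ be a Carnot group and $k\geq2$. A $k$-precurrent $T$ belongs to $\Mloc{k}(\G)$ if and only if
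\begin{equation}\label{condition}
T(\theta\wedge\alpha+d\theta\wedge\beta)=0
\end{equation}
for all vertical $1$-forms $\theta$ and all $\alpha\in\Omega_c^{k-1}(\G)$, $\beta\in\Omega_c^{k-2}(\G)$. Furthermore, \eqref{condition} holds for every $T\in\Mloc{k}(\G)$, whether or not it is a precurrent.
\end{theorem}

We obtain the ``only if'' part and the last assertion together, in a stronger form.

\begin{theorem}\label{vanishing}
Let $k\geq1$. Every $T\in\mathcal D_k(\G)$ satisfies \eqref{condition}, where the term containing $\beta$ is omitted if $k=1$.
\end{theorem}

The idea is brief. It suffices to treat a left-invariant $\theta$ which the dilation $\Delta_r$ multiplies by $r^w$, where $w\geq2$. We write $\theta$ as a finite sum $\sum_j a^j\,db^j$ with all functions \emph{bounded} and Lipschitz. Dilating gives
\begin{equation*}
\theta=r^{2-w}\sum_j a_r^j\,db_r^j,\qquad a^j_r=r^{-1}a^j\circ\Delta_r,\quad b^j_r=r^{-1}b^j\circ\Delta_r.
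\end{equation*}
As $r\to\infty$, the functions on the right tend to zero with fixed Lipschitz constants, while the left side does not change. A continuous functional must therefore annihilate $\theta$, and likewise $d\theta$.

\subsection*{Relation to earlier work.}
Williams first treats invariant precurrents \cite[Section 9]{Williams}. He passes to general precurrents by blowing up at Lebesgue points and using the Vitali covering theorem (Section 10). To reach arbitrary currents, he approximates them by currents of absolutely continuous mass (Section 6), which are precurrents by his compatibility theorem for currents and differentiable structures (Sections 4 and 5). We use none of these reductions, and we do not reprove his results on general differentiable structures. We know of no other earlier proof for arbitrary Carnot groups.

Several of our ingredients have precedents. Sums of small translated bumps are used in \cite[Proposition 9.3]{Williams}, where one can evaluate the current on them because the \emph{current} is invariant. The new point here is to make the bumps reproduce the \emph{form} exactly, so that nothing need be known about the current. To do so we color a net, as in Assouad's embedding theorem \cite{Assouad}. Z\"ust \cite{Zust} showed earlier, in snowflake spaces, that currents can be forced to vanish with no hypothesis on mass.

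The ``if'' part of Theorem \ref{main} needs no new idea. We combine a shortened form of the boundary computation in \cite[Proposition 9.3]{Williams} with the classical proof of the weak continuity of Jacobians (see \cite{Ball}, and compare \cite[Proposition 8.5]{Williams}). Expanding $\lambda$ in a basis of a fixed vector space replaces the blow-up and covering arguments. Related identities for maps between Carnot groups appear in \cite{KMX}.

\subsection*{An application to Heisenberg groups.}
Williams deduced from his theorem that $\Mloc{k}(\heis n)=0$ for $k>n$. Franchi and Pansu \cite{FP} have since compared metric, horizontal and Rumin currents in $\heis n$, and they ask whether nonzero metric currents of dimension $k>n$ exist when finite mass is not required. Under Lang's axioms they do not.

\begin{corollary}\label{heisenberg}
If $k>n$, then $\mathcal D_k(\heis n)=0$.
\end{corollary}

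\subsection*{Organization of the paper.}
Sections \ref{currents} and \ref{carnot} collect definitions and standard facts. Section \ref{precurrents} proves that \eqref{condition} is sufficient. Section \ref{general}, which is independent of it, proves Theorem \ref{vanishing}; Theorem \ref{main} and the corollary are then read off.

\section{Metric $k$-currents}\label{currents}

Let $X$ be a locally compact metric space. We write $B_r(p)$ for an open ball, $L(g)$ for the Lipschitz constant of $g$, and $\supp(g)$ for its support. A sequence converges in the space $\liploc(X)$ of locally Lipschitz functions if it converges pointwise and is uniformly Lipschitz on each compact set. It converges in the space $\lipc(X)$ of compactly supported Lipschitz functions if, in addition, all supports lie in one compact set. In both cases the convergence is locally uniform.

\begin{definition}
A \textbf{metric $k$-current} is a multilinear map $T\colon\lipc(X)\times\liploc(X)^k\to\R$ with the following two properties.
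\begin{enumerate}
\item Continuity: if $f_i\to f$ in $\lipc(X)$ and $g_i^j\to g^j$ in $\liploc(X)$ for each $j$, then $T(f_i,g^1_i,\dotsc,g^k_i)\to T(f,g^1,\dotsc,g^k)$.
\item Locality: if some $g^j$ is constant on $\supp(f)$, then $T(f,g^1,\dotsc,g^k)=0$.
\end{enumerate}
It has \textbf{locally finite mass} if there is a Radon measure $\nu$ such that, for all tuples,
\begin{equation}\label{mass}
|T(f,g^1,\dotsc,g^k)|\leq\prod_{j=1}^kL(g^j|_{\supp(f)})\int_X|f|\,d\nu.
\end{equation}
\end{definition}

The only result on currents that we quote is the smooth chain rule. It serves to define the left side of \eqref{condition}.

\begin{theorem}[{\cite[Theorem 2.5]{Lang}}]\label{chain}
Let $T\in\mathcal D_k(X)$ with $k\geq1$, let $f\in\lipc(X)$, let $x\colon X\to\R^N$ be locally Lipschitz, and let $g^1,\dotsc,g^k\in C^\infty(\R^N)$. Then
\begin{equation*}
T(f,g^1\circ x,\dotsc,g^k\circ x)=\sum_{i_1<\dotsb<i_k}T\Bigl(f\cdot\det\frac{\partial(g^1,\dotsc,g^k)}{\partial(x^{i_1},\dotsc,x^{i_k})}\circ x,\;x^{i_1},\dotsc,x^{i_k}\Bigr).
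\end{equation*}
\end{theorem}

\section{Carnot groups}\label{carnot}

A \textbf{Carnot group} is a connected, simply connected Lie group $\G$ whose Lie algebra splits as $\mathfrak g=V_1\oplus\dotsb\oplus V_s$, with $[V_1,V_w]=V_{w+1}$ and $V_{s+1}=0$. We denote its identity by $e$, put $H=V_1$, and fix an inner product on $H$. Tangent spaces are identified with $\mathfrak g$ by left translation, and ``invariant'' means left-invariant. The Carnot-Carath\'eodory distance is the infimal length of a path tangent to $H$ between two points. All metric notions on $\G$ refer to this distance.

We use the following standard facts; see \cite{FS,LeDonne}. The distance is invariant and induces the manifold topology, and closed balls are compact. The Haar measure $\mu$ is both left- and right-invariant. The exponential map gives global coordinates $x^1,\dotsc,x^N$. For $r>0$, the \emph{dilation} $\Delta_r$ is the automorphism whose differential is multiplication by $r^w$ on $V_w$; it multiplies distances by $r$. Finally, integration along horizontal paths shows that a smooth function $g$ with $dg|_H$ bounded is Lipschitz. In particular, every smooth function is locally Lipschitz.

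\subsection*{Horizontal differentials.}
For $u\in\mathfrak g$, let $X^ug(p)=\frac{d}{dt}\big|_{t=0}\,g(p\exp(tu))$. If $g\in\liploc(\G)$, then for almost every $p$ this derivative exists for all $u\in H$ and is linear in $u$ \cite{Pansu}. This defines the covector $d_cg(p)\in H^*$ appearing in \eqref{precurrent}. The operator $d_c$ obeys the product rule, and $|d_cg(p)|$ is at most the Lipschitz constant of $g$ on any neighborhood of $p$. For smooth $g$ we have $d_cg=dg|_H$.

Take smooth $\psi_\epsilon\geq0$ with integral $1$ and support in $B_\epsilon(e)$, and set
\begin{equation*}
(\psi_\epsilon*g)(p)=\int_\G\psi_\epsilon(q)\,g(q^{-1}p)\,d\mu(q).
\end{equation*}
These functions are smooth. Since left translations are isometries, they converge to $g$ in $\liploc(\G)$ as $\epsilon\to0$, and in $\lipc(\G)$ if $g$ has compact support. Dominated convergence, applied to difference quotients, gives $d_c(\psi_\epsilon*g)=\psi_\epsilon*d_cg$. Hence
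\begin{equation}\label{mollify}
d_c(\psi_\epsilon*g)\to d_cg\quad\text{in $L^1_{\operatorname{loc}}$, with locally uniform bounds.}
\end{equation}

\subsection*{Smooth forms.}
Let $T$ be a metric $k$-current or a $k$-precurrent on $\G$. We let $T$ act linearly on $\Omega^k_c(\G)$ by sending $f\,dx^{i_1}\wedge\dotsb\wedge dx^{i_k}$, where $i_1<\dotsb<i_k$, to $T(f,x^{i_1},\dotsc,x^{i_k})$. Then
\begin{equation}\label{smooth}
T(f\,dg^1\wedge\dotsb\wedge dg^k)=T(f,g^1,\dotsc,g^k)
\end{equation}
for all $f\in C_c^\infty(\G)$ and $g^j\in C^\infty(\G)$. For a current this is Theorem \ref{chain}. For a precurrent it holds because $T_\lambda(\omega)=\int\langle\omega,\lambda\rangle\,d\mu$. By \eqref{smooth}, this action is the one used in \cite{Williams}.

Choose a basis of each $V_w$. The dual invariant coframe consists of forms $\eta^i$, dual to the vectors in $V_1$, and forms $\theta^l$, dual to the rest. They satisfy
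\begin{equation}\label{coframe}
d\eta^i=0,\qquad\Delta_r^*\theta^l=r^{w_l}\theta^l\quad\text{with }w_l\geq2.
\end{equation}
Here the first identity holds because $d\eta^i(u,v)=-\eta^i([u,v])$ and brackets have no component in $V_1$. The vertical forms are the sums $\sum_lh_l\theta^l$ with $h_l$ smooth. Since $d(h_l\theta^l)=-\theta^l\wedge dh_l+h_l\,d\theta^l$, condition \eqref{condition} holds for all vertical $\theta$ as soon as it holds for each $\theta^l$.

\section{Precurrents in Carnot groups}\label{precurrents}

In this section $k\geq2$, and we prove that \eqref{condition} is sufficient. Consider the vector space
\begin{equation*}
K=\Bigl\{\xi\in\bigwedge\nolimits^kH:\ \langle d\theta^l\wedge\gamma,\xi\rangle=0\text{ for all $l$ and all }\gamma\in\bigwedge\nolimits^{k-2}\mathfrak g^*\Bigr\},
\end{equation*}
and abbreviate $J_\xi(g^1,\dotsc,g^k)=\langle d_cg^1\wedge\dotsb\wedge d_cg^k,\xi\rangle$.

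\begin{lemma}\label{null}
Let $\xi\in K$ and $g^1,\dotsc,g^k\in\liploc(\G)$. If some $g^j$ has compact support, then $\int_\G J_\xi(g^1,\dotsc,g^k)\,d\mu=0$.
\end{lemma}

\begin{proof}
We may assume that $j=1$ and, by \eqref{mollify}, that all the functions are smooth. The integrand is then $\langle d\omega,\xi\rangle$, where $\omega=g^1\,dg^2\wedge\dotsb\wedge dg^k$. Expand $\omega$ as a sum of terms $h\gamma$, with $h\in C_c^\infty(\G)$ and $\gamma$ a product of $k-1$ members of the coframe. As the $\eta^i$ are closed, $d\gamma$ is a sum of multiples of the forms $d\theta^l$, so $\langle d\gamma,\xi\rangle=0$. Thus
\begin{equation*}
\langle d(h\gamma),\xi\rangle=\langle dh\wedge\gamma,\xi\rangle=X^uh,
\end{equation*}
where $u\in\mathfrak g$ is the vector with $\langle\zeta,u\rangle=\langle\zeta\wedge\gamma,\xi\rangle$ for all $\zeta\in\mathfrak g^*$. By right-invariance of $\mu$,
\begin{equation*}
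\int_\G X^uh\,d\mu=\frac d{dt}\Big|_{t=0}\int_\G h(p\exp(tu))\,d\mu(p)=0.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{sufficient}
A $k$-precurrent $T_\lambda$ that satisfies \eqref{condition} belongs to $\Mloc k(\G)$.
\end{proposition}

\begin{proof}
Multilinearity is clear. Almost everywhere on the open set $\{f\neq0\}$ we have $|d_cg^j|\leq L(g^j|_{\supp(f)})$. This gives \eqref{mass} with $\nu=|\lambda|\mu$, and \eqref{mass} implies locality. Only continuity remains.

In \eqref{condition}, take $\theta=\theta^l$, $\alpha=0$ and $\beta=h\gamma$, where $h\in C_c^\infty(\G)$ is arbitrary and $\gamma$ runs through a basis of $\bigwedge^{k-2}\mathfrak g^*$. We find that $\lambda(p)\in K$ for almost every $p$. Expanding $\lambda$ in a basis of $K$, we reduce to the case $\lambda=\rho\xi$, with $\rho\in L^1_{\operatorname{loc}}(\G)$ and $\xi\in K$ fixed.

Let $f_i\to f$ in $\lipc(\G)$ and $g_i^j\to g^j$ in $\liploc(\G)$. Let $U$ be a ball containing the supports of $f$ and all $f_i$. Put $J_i=J_\xi(g_i^1,\dotsc,g^k_i)$ and $J=J_\xi(g^1,\dotsc,g^k)$. For $\phi\in C_c^\infty(U)$,
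\begin{align*}
\int_U\phi\,(J_i-J)\,d\mu
&=\sum_{j=1}^k\int_U\phi\,J_\xi(g^1,\dotsc,g^{j-1},g_i^j-g^j,g_i^{j+1},\dotsc,g_i^k)\,d\mu\\
&=-\sum_{j=1}^k\int_U(g_i^j-g^j)\,J_\xi(g^1,\dotsc,g^{j-1},\phi,g_i^{j+1},\dotsc,g_i^k)\,d\mu.
\end{align*}
The second equality is Lemma \ref{null}, with $\phi\,(g^j_i-g^j)$ in the $j$th place, together with the product rule. The last line tends to $0$, since $g_i^j\to g^j$ uniformly on $U$ and the other factors are uniformly bounded.

The sequence $J_i$ is bounded in $L^\infty(U)$, and $C_c^\infty(U)$ is dense in $L^1(U)$, so $J_i\to J$ weak* in $L^\infty(U)$. Also $f_i\rho\to f\rho$ in $L^1(U)$. Therefore $\int f_i\rho J_i\,d\mu\to\int f\rho J\,d\mu$, which is the continuity of $T_{\rho\xi}$.
\end{proof}

\section{General currents in Carnot groups}\label{general}

We now prove Theorem \ref{vanishing}. If $\G$ has a lattice, the next lemma follows from a partition of unity on the compact quotient. In general, a colored net takes the place of the lattice.

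\begin{lemma}\label{decomposition}
Every invariant $1$-form $\theta$ on $\G$ is a finite sum $\sum_ja^j\,db^j$ in which the functions $a^j$ and $b^j$ are smooth, bounded, and Lipschitz.
\end{lemma}

\begin{proof}
Choose $\phi\in C_c^\infty(B_2(e))$ with $\phi\geq0$ and $\phi=1$ on $B_1(e)$. Write $\phi\theta=\sum_if^i\,dx^i$. Multiplying each $x^i$ by a cutoff function equal to $1$ near $\supp(\phi)$, we get
\begin{equation}\label{local}
\phi\,\theta=\sum_{i=1}^Nf^i\,dg^i,\qquad f^i,g^i\in C_c^\infty(B_2(e)).
\end{equation}

Let $P\subset\G$ be a maximal set of points at mutual distance at least $1$. The balls $B_1(p)$, $p\in P$, cover $\G$, and the balls $B_{1/2}(p)$ are disjoint. Comparing measures, we find an integer $M$ such that no ball of radius $5$ contains more than $M$ points of $P$. Enumerate $P$, and give each point in turn a color in $\{1,\dotsc,M\}$ not yet used at distance less than $5$ from it. Let $P_c$ be the set of points of color $c$.

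For $h\in C_c^\infty(B_2(e))$, define
\begin{equation*}
(S_ch)(q)=\sum_{p\in P_c}h(p^{-1}q).
\end{equation*}
The summands are left translates of $h$, supported in the balls $B_2(p)$, $p\in P_c$, which lie at distance at least $1$ from one another. So $S_ch$ is smooth and bounded, and it is Lipschitz because its horizontal differential is bounded.

Now translate \eqref{local} by each $p\in P_c$ and add. Since $\theta$ is invariant and the balls are disjoint,
\begin{equation*}
(S_c\phi)\,\theta=\sum_{i=1}^N(S_cf^i)\,d(S_cg^i).
\end{equation*}
The function $\Phi=\sum_cS_c\phi$ is smooth and Lipschitz, and $\Phi\geq1$ because the balls $B_1(p)$ cover $\G$. Hence each $S_cf^i/\Phi$ is smooth, bounded and Lipschitz, and
\begin{equation*}
\theta=\sum_{c=1}^M\sum_{i=1}^N\frac{S_cf^i}{\Phi}\,d(S_cg^i).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
As noted after \eqref{coframe}, we may assume that $\theta$ is invariant and $\Delta_r^*\theta=r^w\theta$ with $w\geq2$. Write $\theta=\sum_ja^j\,db^j$ as in Lemma \ref{decomposition}, and put
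\begin{equation*}
a_r^j=r^{-1}a^j\circ\Delta_r,\qquad b_r^j=r^{-1}b^j\circ\Delta_r\qquad(r=1,2,\dotsc).
\end{equation*}
The Lipschitz constants of these functions do not depend on $r$, and the functions tend uniformly to $0$ as $r\to\infty$. Pulling the decomposition back by $\Delta_r$, and then differentiating, gives
\begin{equation*}
\theta=r^{2-w}\sum_ja_r^j\,db_r^j,\qquad d\theta=r^{2-w}\sum_jda_r^j\wedge db_r^j.
\end{equation*}

By linearity, it is enough to show that $T(\theta\wedge\alpha)=0$ for $\alpha=f\,dg^2\wedge\dotsb\wedge dg^k$ and, if $k\geq2$, that $T(d\theta\wedge\beta)=0$ for $\beta=f\,dg^3\wedge\dotsb\wedge dg^k$. Here $f\in C_c^\infty(\G)$ and the $g^i$ are smooth. By \eqref{smooth}, for every $r$,
\begin{align*}
T(\theta\wedge\alpha)&=r^{2-w}\sum_jT(fa_r^j,\,b_r^j,\,g^2,\dotsc,g^k),\\
T(d\theta\wedge\beta)&=r^{2-w}\sum_jT(f,\,a_r^j,\,b_r^j,\,g^3,\dotsc,g^k).
\end{align*}
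As $r\to\infty$, we have $a^j_r,b^j_r\to0$ in $\liploc(\G)$ and $fa_r^j\to0$ in $\lipc(\G)$. By the continuity axiom, each of the finitely many summands tends to $0$. Since $r^{2-w}\leq1$, both left sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A precurrent satisfying \eqref{condition} lies in $\Mloc k(\G)$ by Proposition \ref{sufficient}. Every element of $\Mloc k(\G)$, precurrent or not, satisfies \eqref{condition} by Theorem \ref{vanishing}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{heisenberg}]
In $\heis n$ the coframe has a single vertical member $\theta$, and $d\theta$ is a symplectic form on the $2n$-dimensional space $H$. For $k>n$, multiplication by $d\theta$ maps $\bigwedge^{k-2}H^*$ onto $\bigwedge^kH^*$, so every element of $\Omega_c^k(\heis n)$ has the form $\theta\wedge\alpha+d\theta\wedge\beta$ with $\alpha$ and $\beta$ compactly supported \cite[Section 2]{Rumin}. By Theorem \ref{vanishing} and \eqref{smooth}, any $T\in\mathcal D_k(\heis n)$ vanishes on tuples of smooth functions. Every tuple is the limit of its mollifications, so $T=0$ by continuity.
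\end{proof}

\end{document}
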